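\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Solitary waves with negative energy for the mass-critical system of quadratic nonlinear Schr\"odinger equations without mass resonance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
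\end{center}

\noindent{\bf Abstract.}
We study the three-wave system of quadratic nonlinear Schr\"odinger equations in $\R^4$. Under the mass resonance condition, solutions with finite variance and negative energy blow up in finite time. It has been an open question whether this condition can be removed. We show that it cannot: for every non-resonant choice of the coefficients there are smooth, exponentially decaying traveling waves with negative energy. The same holds for the two-component system. These waves are perturbations of standing waves with nonzero momentum, which we construct by gluing ground states along a balanced network that carries a current. We also show that no finite symmetry group, and no restriction on the momentum, restores the blow-up criterion.

\section{Introduction}

This paper is concerned with the three-wave system
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\sigma_1^{-1}\Delta)u_1=-\overline{u_2}u_3,\\
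(i\partial_t+\sigma_2^{-1}\Delta)u_2=-\overline{u_1}u_3,\\
(i\partial_t+\sigma_3^{-1}\Delta)u_3=-u_1u_2,
\end{cases}
\qquad t\in\R,\ x\in\R^4,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3>0$. It is a model of Raman amplification in a plasma (\cite{CCO09}). We write $U=(u_1,u_2,u_3)$, $\cH^s:=H^s(\R^4)^3$, and $\Sigma:=\{U\in\cH^1\mid |x|U\in L^2\}$. The Cauchy problem is locally well-posed in $\cH^1$ (\cite{NP21}), and the flow preserves the charges, the energy, and the momentum:
\begin{gather*}
Q_j(U):=\frac12\left(\|u_j\|_{L^2}^2+\|u_3\|_{L^2}^2\right)\quad(j=1,2),\\
E(U):=\sum_{j=1}^3\frac{\|\nabla u_j\|_{L^2}^2}{2\sigma_j}-\re\int u_1u_2\overline{u_3}\,dx,\qquad
P(U):=\frac12\sum_{j=1}^3\im\int\overline{u_j}\nabla u_j\,dx.
\end{gather*}
The scaling $U\mapsto\lambda^2U(\lambda^2t,\lambda x)$ maps solutions to solutions and $(Q_j,P,E)$ to $(Q_j,\lambda P,\lambda^2E)$. Thus (\ref{nls}) is mass-critical. We put
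\[
\mu:=\sigma_1+\sigma_2-\sigma_3.
\]
The equality $\mu=0$ is the \emph{mass resonance} condition. With $\sigma_1=\sigma_2=1$, $\sigma_3=1/\kappa$, $u_1=u_2=\sqrt2u$, and $u_3=2v$, the system (\ref{nls}) becomes
\begin{equation}\label{two}
i\partial_tu+\Delta u=-2\overline uv,\qquad i\partial_tv+\kappa\Delta v=-u^2,
\end{equation}
for which mass resonance means $\kappa=1/2$.

\subsection{Previous works}

Smooth decaying solutions of (\ref{nls}) satisfy
\begin{equation}\label{virial}
\begin{split}
&\frac{d}{dt}\sum_{j}\sigma_j\|xu_j\|_{L^2}^2=4\sum_j\im\int\overline{u_j}\,x\cdot\nabla u_j\,dx+2\mu\im\int|x|^2u_1u_2\overline{u_3}\,dx,\\
&\frac{d}{dt}\sum_j\im\int\overline{u_j}\,x\cdot\nabla u_j\,dx=4E(U).
\end{split}
\end{equation}
If $\mu=0$, Glassey's convexity argument \cite{G77} applies. If $\mu\ne0$, the second identity can still be exploited for radial solutions.

\begin{thm}[\cite{HOT13,NP21,ND26}]\label{known}
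A solution with negative energy blows up in finite time, in both time directions, in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] It solves {\rm(\ref{nls})} with $\mu=0$, and $U(0)\in\Sigma$.
\item[{\rm(ii)}] It is a radial $H^1$ solution of {\rm(\ref{two})}, with any $\kappa>0$.
\end{itemize}
\end{thm}

Part (i) is due to Hayashi, Ozawa, and Tanaka \cite{HOT13} for (\ref{two}), and to Noguera and Pastor \cite{NP21} for general quadratic systems. Part (ii) is a recent theorem of Nguyen and Dinh \cite{ND26}, who also indicate its extension to general systems. Earlier, Inui, Kishimoto, and Nishimura \cite{IKN20} had shown that such solutions blow up or grow up. Dinh and Forcella \cite{DF21} gave a rate of growth and also considered cylindrical data.

In the introduction of \cite{NP22}, Noguera and Pastor point out the question that remains:
\begin{quote}
\emph{Without mass resonance, does every solution in $\Sigma$ with negative energy blow up?}
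\end{quote}
Several results suggest that mass resonance is only a technical assumption. Besides Theorem~\ref{known} (ii), we mention the work of Inui and Nishimura \cite{IN26}, who removed both mass resonance and radial symmetry from the scattering theorem in $\R^5$.

When $\mu\neq0$ there is no Galilean invariance, so traveling waves have to be constructed directly. This was done by minimizing the action in the works of Fukaya, Hayashi, and Inui \cite{FHI24}, Li \cite{Li25}, and Hirayama and Ikeda \cite{HI26}, the last with two independent frequencies. The exponentially decaying waves obtained in this way have nonnegative energy (see Remark~\ref{remHI}).

\subsection{Main results}

\begin{defn}
A \emph{solitary wave} with velocity $v\in\R^4$ is a solution of (\ref{nls}) of the form $u_j(t,x)=e^{i\omega_jt}\varphi_j(x-vt)$, with $\omega_3=\omega_1+\omega_2$, whose profile $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ is smooth and decays exponentially with all its derivatives. If $v=0$, we call it a \emph{standing wave}.
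\end{defn}

The profile solves
\begin{equation}\label{prof}
\left(-\sigma_j^{-1}\Delta+\omega_j+iv\cdot\nabla\right)\varphi_j=(\overline{\varphi_2}\varphi_3,\ \overline{\varphi_1}\varphi_3,\ \varphi_1\varphi_2)_j,\qquad j=1,2,3.
\end{equation}
Testing with $2\Phi+x\cdot\nabla\Phi$ gives the Pohozaev identity
\begin{equation}\label{poho}
2E(\Phi)=v\cdot P(\Phi)
\end{equation}
(\cite[Proposition 2.4]{HI26}, where $P$ has the opposite sign). So a solitary wave has negative energy exactly when it moves against its momentum. We prove that this happens for every $\mu\ne0$, however small. Let $e_1=(1,0,0,0)$.

\begin{thm}[solitary waves with negative energy]\label{main}
Assume $\mu\ne0$. There exist $c_0,p_0,C>0$ such that, for every $c\in[-c_0,c_0]$, the system {\rm(\ref{nls})} has a solitary wave with velocity $ce_1$ whose profile $\Phi_c$ satisfies
\[
\|\Phi_c\|_{\cH^1}\le C,\qquad P(\Phi_c)=-p_ce_1\ \text{ with }\ p_c\ge p_0,\qquad E(\Phi_c)=-\tfrac12cp_c.
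\]
In particular, $\Phi_0$ is a standing wave with nonzero momentum, and $E(\Phi_c)<0$ for $0<c\le c_0$.
\end{thm}

After scaling and rotation, we get solitary waves of negative energy with any nonzero velocity. This answers the question above in the mass-critical dimension, for all values of the coefficients.

\begin{thm}[characterization of mass resonance]\label{char}
The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\sigma_1+\sigma_2=\sigma_3$.
\item[{\rm(b)}] Every solution of {\rm(\ref{nls})} with $U(0)\in\Sigma$ and $E(U)<0$ blows up in finite time.
\item[{\rm(c)}] Every solitary wave has nonnegative energy.
\item[{\rm(d)}] Every standing wave has zero momentum.
\end{itemize}
\end{thm}

In view of (\ref{poho}), one might hope to save the criterion by assuming that the data are even, that $P=0$, or that $E<-C|P|^2$. None of these assumptions suffices.

\begin{thm}[global solutions with negative energy]\label{global}
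Assume $\mu\ne0$. In each of the following cases, {\rm(\ref{nls})} has a solution $U$ on $[0,\infty)$ which is bounded in $\cH^1$, satisfies $U(0)\in\Sigma$, and has the stated properties.
\begin{itemize}
\item[{\rm(i)}] Given a finite subgroup $\Gamma\subset O(4)$, the solution is $\Gamma$-invariant and $E(U)<0$.
\item[{\rm(ii)}] Given $E_0<0$ and $P_0\in\R^4$, we have $E(U)=E_0$, $P(U)=P_0$, and $Q_1(U)+Q_2(U)\le C$, where $C$ depends only on $\sigma_1,\sigma_2,\sigma_3$.
\end{itemize}
\end{thm}

\begin{rem}
If $\sigma_1=\sigma_2$, all the solutions that we construct satisfy $u_1=u_2$. Hence the three theorems also hold for (\ref{two}), with $\mu\neq0$ replaced by $\kappa\ne1/2$. In particular, radial symmetry in Theorem~\ref{known} (ii) cannot be weakened to invariance under a finite group.
\end{rem}

\begin{rem}\label{remHI}
Remark 2.2 of \cite{HI26} asserts that solitary waves in $\R^4$ have $E\ge0$. It relies on a virial argument from \cite{NP21} that needs mass resonance, and by Theorem~\ref{main} the assertion fails for every $\mu\neq0$. It does hold for ground states, which is the case used in \cite{HI26}. Indeed, if $v\cdot P(\Phi)<0$, then the multiple of $\overline\Phi$ on the Nehari manifold has a smaller action $E+\omega_1Q_1+\omega_2Q_2-v\cdot P$ than $\Phi$.
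\end{rem}

\begin{rem}
Our solutions have large charges and are not cylindrically symmetric. We do not decide whether negative energy forces blow-up when the charges are close to those of a ground state.
\end{rem}

We describe the idea of the proof. The main task is to find a standing wave with $P\neq0$. We look for it near a sum of many distant copies of a ground state. Two neighboring copies exert a force on each other, and they also exchange a current which depends on the difference of their phases. We place the copies along a network on which forces and currents are balanced, with a current running around closed loops.

Each link of a loop contributes to the momentum. If the contribution were proportional to the vector joining its ends, the sum around the loop would vanish. We show that, apart from one special case treated separately, it is essentially proportional to the \emph{unit} vector of the link. Links under different tensions have slightly different lengths, so the sum does not vanish.

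Gluing along balanced networks goes back to Kapouleas \cite{K91} for surfaces of constant mean curvature. It was developed for the scalar Schr\"odinger equation by Musso, Pacard, and Wei \cite{MPW12} and by Ao, Musso, Pacard, and Wei \cite{AMPW16}, from whom we take the use of long chains under tension and compression. The new ingredients are the expansion of the momentum (Proposition~\ref{inter}) and a nondegenerate network for which this expansion does not vanish (Proposition~\ref{net}). We rely on the nondegeneracy of the ground state, which was proved in a recent preprint of Chen and Wang \cite{CW26}.

\section{Properties of the ground state of the reduced system}

In Sections 2--4 we fix $m_1,m_2$ with $\min\{m_1,m_2\}=1$. The constants $C$ (large) and $\delta>0$ (small) depend only on $m_1,m_2$ and may change from line to line. We will obtain Theorem~\ref{main} from the system
\begin{equation}\label{red}
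(-\Delta+m_1)w_1=\overline{w_1}w_2,\qquad(-\Delta+m_2+i\beta_1\partial_1+\beta_2)w_2=\tfrac12w_1^2,
\end{equation}
where $\beta\in\R^2$ is small.

Let $\langle\cdot,\cdot\rangle$ be the real inner product of $L^2(\R^4;\mathbb C^2)$. For $W=(w_1,w_2)$ we put
\[
AW:=\big((-\Delta+m_1)w_1,(-\Delta+m_2)w_2\big),\qquad C_\beta W:=(0,i\beta_1\partial_1w_2+\beta_2w_2).
\]
Let $B$ be the symmetric real-bilinear map with $B(W,W)=(\overline{w_1}w_2,\frac12w_1^2)$. Then (\ref{red}) reads
\[
R_\beta(W):=AW+C_\beta W-B(W,W)=0.
\]
Since $B(W,W)$ is the gradient of $\frac12\re\int w_1^2\overline{w_2}\,dx$, the form $\langle B(W,W'),W''\rangle$ is symmetric in its three arguments. After a scaling, \cite[Theorem 1.1]{CW26} contains the following statement.

\begin{thm}[\cite{CW26}]\label{cw}
The equation $R_0(\Psi)=0$ has a smooth solution $\Psi=(\psi_1,\psi_2)$ whose components are positive, radial, strictly decreasing, and exponentially decaying with all their derivatives. On real-valued functions, the kernel of $\cL_0:=A-2B(\Psi,\cdot)$ is spanned by $\partial_1\Psi,\dots,\partial_4\Psi$. If $m_1=m_2$, then $\psi_1=\sqrt2\psi_2$.
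\end{thm}

Let $\cD(k)$ be the class of smooth functions all of whose derivatives are $O(e^{-k'|x|})$ for every $k'<k$. The operator $(-\Delta+m)^{-1}$ maps $\cD(k)$ into $\cD(\min\{k,\sqrt m\})$. Put $f=(f_1,f_2):=B(\Psi,\Psi)$. Iterating $\Psi=A^{-1}f$, we get
\begin{equation}\label{decay}
f\in\cD(2),\qquad\psi_j\in\cD(\min\{2,\sqrt{m_j}\})\subset\cD(1).
\end{equation}
Let $G(x)=G(|x|)$ be the Green function of $-\Delta+1$ on $\R^4$. From $G(r)=K_1(r)/(4\pi^2r)$ and the integral formula for the Bessel function $K_1$,
\begin{equation}\label{green}
G(r)=r^{-3/2}e^{-r}G_0(1/r),\qquad G_0\in C^\infty([0,\infty)),\quad G_0>0.
\end{equation}

\begin{lemm}\label{tail}
Let $H\in\cD(2)$ be radial, and put $[H]:=\int H(x)e^{x_1}dx$. Then $G*H-[H]G$ and its gradient are $O(e^{-3|x|/2})$ for $|x|\ge1$.
\end{lemm}

\begin{proof}
For $r<|x|$, the means of $G(x-y)$ and of $G(x)e^{y_1}$ over $|y|=r$ coincide. Indeed, both are regular radial solutions of $\Delta u=u$ with the same value at $r=0$. Hence
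\[
(G*H-[H]G)(x)=\int_{|y|>|x|}\big(G(x-y)-G(x)e^{y_1}\big)H(y)\,dy=O(e^{-3|x|/2}).
\]
This function solves $(-\Delta+1)u=H$ away from the origin, so interior estimates bound its gradient.
\end{proof}

We set $(p,q):=(1,2)$ if $m_1\le m_2$, and $(p,q):=(2,1)$ otherwise. Thus $m_p=1$. For $z=(y,\theta)\in\R^4\times\R$ we define
\[
T_zW:=\big(e^{i\theta/p}w_1(\cdot-y),\ e^{2i\theta/p}w_2(\cdot-y)\big).
\]
These operators form a group of isometries commuting with $A$ and $B$. We put $Z^k:=\partial_{z^k}T_z\Psi|_{z=0}$ for $1\le k\le5$, and
\[
J_j(W):=\im\int\overline{w_j}\,\partial_1w_j\,dx\qquad(j=1,2).
\]
Let $D$ act as $-i\partial_1$ on the $q$-th component and as $0$ on the other. Then $J_q(W)=\langle DW,W\rangle$. The function $\Upsilon$ in the next lemma measures how $J_q$ responds to a small source.

\begin{lemm}\label{corr}
The kernel of $\cL_0$ on complex-valued functions is spanned over $\R$ by $Z^1,\dots,Z^5$. Moreover, there is $\Upsilon\in\cD(1)$ of the form $\Upsilon_j=x_1\upsilon_j(|x|)$, with $\upsilon_j>0$ on $(0,\infty)$ for $j=1,2$, such that $\cL_0(i\Upsilon)=D\Psi$.
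\end{lemm}

\begin{proof}
For real $\Upsilon$ we have $\cL_0(i\Upsilon)=iL_-\Upsilon$, where
\[
L_-=\begin{pmatrix}-\Delta+m_1+\psi_2&-\psi_1\\-\psi_1&-\Delta+m_2\end{pmatrix},\qquad L_-(\psi_1,2\psi_2)=0.
\]
For $\Upsilon=(\psi_1\xi_1,2\psi_2\xi_2)\in C_c^\infty$, integration by parts gives
\[
\langle L_-\Upsilon,\Upsilon\rangle=\int\left(\psi_1^2|\nabla\xi_1|^2+4\psi_2^2|\nabla\xi_2|^2+2\psi_1^2\psi_2(\xi_1-\xi_2)^2\right)dx.
\]
By Fatou's lemma, this holds on $H^1$ with $\ge$ in place of $=$. Hence $L_-\ge0$, and its kernel is spanned by $(\psi_1,2\psi_2)$. With Theorem~\ref{cw}, this proves the first claim.

The essential spectrum of $L_-$ is $[1,\infty)$, so $L_-$ is coercive on functions that are odd in $x_1$. Let $S$ have $q$-th component $-\partial_1\psi_q$ and other component $0$. Then $D\Psi=iS$, and $S\ge0$ for $x_1>0$. The odd solution of $L_-\Upsilon=S$ has the form $x_1\upsilon(|x|)$. It is the unique odd minimizer of $\frac12\langle L_-\Upsilon,\Upsilon\rangle-\langle S,\Upsilon\rangle$.

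Replacing $\Upsilon_j$ by $\operatorname{sgn}(x_1)|\Upsilon_j|$ does not increase this functional. Thus $\Upsilon_j\ge0$ for $x_1>0$. The strong maximum principle gives strict positivity, first of $\Upsilon_q$ and then of $\Upsilon_p$. Finally, $\Upsilon$ and its derivatives are bounded by elliptic regularity. So $A\Upsilon\in\cD(1)$, and hence $\Upsilon\in\cD(1)$.
\end{proof}

The contributions of a pair of ground states to the action and to $J_q$ will be expressed by
\[
\mathcal V(z):=\langle f,T_z\Psi\rangle,\qquad\mathcal J(z):=\langle D\Psi+4B(\Psi,i\Upsilon),T_z\Psi\rangle.
\]
To describe their leading terms, we put $V(z):=G(y)g(\theta)$, where
\begin{equation}\label{gdef}
\begin{aligned}
g(\theta)&:=\cos\theta,&\mathcal J_0(z)&:=\sin\theta\;\partial_1G(y)&&\text{if }m_1\ne m_2,\\
g(\theta)&:=2\cos\theta+\cos2\theta,\quad&\mathcal J_0(z)&:=\sin2\theta\;y_1G(y)\quad&&\text{if }m_1=m_2.
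\end{aligned}
\end{equation}
Both $V$ and $\mathcal J_0$ are even in $z$ and $2\pi$-periodic in $\theta$.

\begin{prop}\label{inter}
There are constants $\gamma_1>0$ and $\gamma_2\ne0$ such that the following hold for $|y|\ge1$.
\begin{itemize}
\item[{\rm(i)}] $\nabla\mathcal V(z)=\gamma_1\nabla V(z)+O(e^{-(1+\delta)|y|})$.
\item[{\rm(ii)}] If $m_1\ne m_2$, then $\mathcal J(z)=\gamma_2\mathcal J_0(z)+O(e^{-(1+\delta)|y|})$.
\item[{\rm(iii)}] If $m_1=m_2$, then $\mathcal J(z)=\gamma_2\mathcal J_0(z)+O(G(y))$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $\mathcal V(z)=\sum_{j=1}^2\cos(j\theta/p)\,(f_j*\psi_j)(y)$. If $m_j>1$, the $j$-th term is an error term by (\ref{decay}). If $m_j=1$, then $f_j*\psi_j=G*(f_j*f_j)$, whose leading term is $[f_j]^2G$ by Lemma~\ref{tail}. When $m_1=m_2$ we also use $f_1=\sqrt2f_2$.

(ii) Write $2B(\Psi,i\Upsilon)=i\zeta$, where $\zeta=(\psi_1\Upsilon_2-\psi_2\Upsilon_1,\ \psi_1\Upsilon_1)\in\cD(2)$. Then
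\begin{equation}\label{Jform}
\mathcal J(z)=-\sin(q\theta/p)\,(\partial_1\psi_q*\psi_q)(y)+2\sum_{j=1}^2\sin(j\theta/p)\,(\zeta_j*\psi_j)(y).
\end{equation}
Since $m_q>1$, the terms containing $\psi_q$ are error terms. The function $\zeta_p$ is $x_1$ times a radial function, so $\zeta_p=\partial_1H$ for a radial $H\in\cD(2)$. By Lemma~\ref{tail}, the leading term of $\zeta_p*\psi_p=\partial_1(G*H*f_p)$ is $[H][f_p]\partial_1G$. It remains to prove that $[H]\ne0$.

The $p$-th equation for $\Upsilon$ is $(-\Delta+1)\Upsilon_p=\zeta_p$, so $\Upsilon_p=\partial_1(G*H)$. If $[H]=0$, then $\Upsilon_p=O(e^{-3|x|/2})$. On the other hand, Lemma~\ref{corr} gives $(-\Delta+1+\psi_2)\Upsilon_p\ge0$ for $x_1>0$, for either value of $p$. This means that
\[
\upsilon_p''+\frac5r\upsilon_p'\le(1+\psi_2)\upsilon_p,\qquad\upsilon_p>0.
\]
The function $e^{-5r/4}$ satisfies the reverse differential inequality for large $r$. The maximum principle gives $\upsilon_p\ge C^{-1}e^{-5r/4}$ for large $r$, which is a contradiction.

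(iii) By Lemma~\ref{tail}, $\psi_j(x-y)\le CG(y)(1+|x|)^{3/2}e^{|x|}$. Hence the convolution of $\psi_j$ with any function in $\cD(2)$ is $O(G(y))$. This handles the sum in (\ref{Jform}). For the first term, we test $(-\Delta+1)(x_1\psi_2)=x_1f_2-2\partial_1\psi_2$ with $\psi_2(\cdot-y)$ and find
\[
\begin{split}
-2(\partial_1\psi_2*\psi_2)(y)&=\int x_1\psi_2(x)f_2(x-y)\,dx-\int x_1f_2(x)\psi_2(x-y)\,dx\\
&=y_1(f_2*\psi_2)(y)+O(G(y)).
\end{split}
\]
The claim follows with $\gamma_2=[f_2]^2/2$.
\end{proof}

\section{Existence of a balanced network carrying a current}

Put $\bn_j:=(0,\cos\frac{j\pi}3,\sin\frac{j\pi}3,0)$ for $j\in\Z/6\Z$. Given positive integers $N_1,N_2,N_5$ with $N_1$ odd, we define a graph. It has $24$ \emph{junctions} $a_j^\pm,b_j^\pm$. They are joined by the following oriented paths, which we call \emph{chains}. The edges of the graph are called \emph{links}.
\begin{center}
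\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|}
\hline
type&chains&number of links\\\hline
1&$a_j^-\to a_j^+$&$N_1$\\
2&$a_j^+\to b_j^+$ and $b_j^-\to a_j^-$&$N_2$\\
3&$b_j^+\to b_j^-$&$3$\\
4&$a_j^\pm\to a_{j+1}^\pm$&$2$\\
5&$b_j^\pm\to b_{j+1}^\pm$&$N_5$\\\hline
\end{tabular}
\end{center}
The chains of types 1--3 will form six trapezoids (Figure~\ref{fig}). The chains of types 4 and 5 will form four regular hexagons which hold the trapezoids together.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth]
\draw[->](0,-2.1)--(0,2.2)node[left]{$e_1$};
\draw[->,dashed](0,0)--(8,0)node[below]{$\bn_j$};
\draw[very thick,->](0.9,-1.7)--(0.9,1.7)node[above]{$a_j^+$};
\draw[very thick,->](0.9,1.7)--(6,0.35)node[above right]{$b_j^+$};
\draw[very thick,->](6,0.35)--(6,-0.35)node[below right]{$b_j^-$};
\draw[very thick,->](6,-0.35)--(0.9,-1.7)node[below]{$a_j^-$};
\node at(1.15,0.4){1};\node at(3.5,1.35){2};\node at(3.5,-1.35){2};\node at(6.25,0.2){3};
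\end{tikzpicture}
\caption{One of the six current loops}\label{fig}
\end{figure}

A \emph{configuration} $\bz=(z_a)$ assigns a point $z_a=(y_a,\theta_a)\in\R^5$ to each vertex $a$. We put
\[
\cE(\bz):=\sum_{\text{links }ab}V(z_b-z_a).
\]
Let $\Gamma_0\subset O(4)$ be generated by the symmetries of the hexagon $\{\bn_j\}$ in the $(x_2,x_3)$-plane and by the reflections in $x_1$ and in $x_4$. It acts on the graph: the reflection in $x_1$ exchanges the signs $\pm$, and the reflection in $x_4$ acts trivially. It acts on $\R^5$ by $\rho(y,\theta):=(\rho y,\pm\theta)$, where $\rho e_1=\pm e_1$. Let $\mathcal X$ be the linear space of configurations with $z_{\rho a}=\rho z_a$ for all $\rho\in\Gamma_0$ and all $a$. Since $\cE$ is invariant, $\nabla\cE$ maps $\mathcal X$ into itself.

\begin{prop}\label{net}
There are arbitrarily large $\ell$ for which we can find a graph as above, with at most $C\ell^2$ vertices, and a configuration $\bz^0\in\mathcal X$ with the following properties.
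\begin{itemize}
\item[{\rm(i)}] $\nabla\cE(\bz^0)=0$.
\item[{\rm(ii)}] $|y_a^0-y_b^0|=\ell+O(1)$ if $ab$ is a link, and $|y_a^0-y_b^0|\ge1.01\,\ell$ for all other $a\ne b$.
\item[{\rm(iii)}] $\nabla^2\cE(\bz^0)$ is invertible on $\mathcal X$, and its inverse has norm at most $\ell^C/G(\ell)$.
\item[{\rm(iv)}] $\big|\sum_{{\rm links}\ ab}\mathcal J_0(z_b^0-z_a^0)\big|$ is at least $C^{-1}\ell G(\ell)$ if $m_1\ne m_2$, and at least $C^{-1}\ell^3G(\ell)$ if $m_1=m_2$.
\end{itemize}
\end{prop}

\begin{proof}
\noindent{\bf Step 1} (Straight configurations).
We consider configurations in $\mathcal X$ in which every chain is straight, and every link of type $k$ has length $\ell_k$ and phase increment $\theta_k$ modulo $2\pi$. We always take $\theta_4=\pi$ and $\theta_5=0$. The junctions $a_j^\pm$ and $b_j^\pm$ are placed at
\[
\pm\tfrac12N_1\ell_1e_1+2\ell_4\bn_j\qquad\text{and}\qquad\pm\tfrac32\ell_3e_1+N_5\ell_5\bn_j.
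\]
Let $-\cos\alpha\,e_1+\sin\alpha\,\bn_j$ be the direction from $a_j^+$ to $b_j^+$. Such a configuration exists provided that, for some $\nu\in\Z$,
\begin{equation}\label{close}
\begin{gathered}
N_1\ell_1=2N_2\ell_2\cos\alpha+3\ell_3,\qquad N_5\ell_5=N_2\ell_2\sin\alpha+2\ell_4,\\
N_1\theta_1+2N_2\theta_2+3\theta_3=2\pi\nu.
\end{gathered}
\end{equation}
To define the phases, note that no vertex lies in $\{x_1=0\}$. Give $a_j^+$ the phase $N_1\theta_1/2$, continue through $\{x_1>0\}$ with the prescribed increments ($\pi$ and then $-\pi$ on a chain of type 4), and extend oddly in $x_1$. The last condition in (\ref{close}) says that the middle link of type 3 has the right increment.

We call $F_k:=-G'(\ell_k)g(\theta_k)$ the \emph{tension} and $I_k:=G(\ell_k)g'(\theta_k)$ the \emph{current} of type $k$. Note that $I_4=I_5=0$. The gradient of $\cE$ vanishes at the interior vertices of each chain. Using $\bn_{j+1}+\bn_{j-1}=\bn_j$, we find that its values at $a_j^+$ and $b_j^+$ are
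\begin{equation}\label{junction}
\begin{split}
&\big(-(F_1+F_2\cos\alpha)e_1+(F_2\sin\alpha-F_4)\bn_j,\ I_1-I_2\big),\\
&\big((F_2\cos\alpha-F_3)e_1-(F_2\sin\alpha+F_5)\bn_j,\ I_2-I_3\big).
\end{split}
\end{equation}
By symmetry, $\nabla\cE=0$ therefore holds if, for some $\ell$ and $\iota$,
\begin{equation}\label{balance}
(F_1,\dots,F_5)=G(\ell)\,(\cos\alpha,-1,-\cos\alpha,-\sin\alpha,\sin\alpha),\qquad I_1=I_2=I_3=\iota G(\ell).
\end{equation}

\medskip\noindent{\bf Step 2} (Solving the balance equations).
Put $h:=1/\ell$ and $\ell_k=\ell+s_k$. By (\ref{green}), the pair $(F_k,I_k)/G(\ell)$ extends to a smooth function of $(h,s_k,\theta_k)$ near $h=0$. At $h=0$ it equals $e^{-s_k}(g(\theta_k),g'(\theta_k))$. In both cases of (\ref{gdef}),
\begin{equation}\label{gprop}
g(0)\ge-g(\pi)>0,\qquad g'(0)=g'(\pi)=0,\qquad g''(0)g''(\pi)\ne0.
\end{equation}
Fix $\alpha_*:=5\pi/12$. By the implicit function theorem, (\ref{balance}) determines $s_k$ and $\theta_k$ as smooth functions of $(h,\alpha,\iota)$ near $(0,\alpha_*,0)$, with $\theta_1$ near $0$ and $\theta_2,\theta_3$ near $\pi$.

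We claim that, for a small $\iota_*>0$, we have at $(0,\alpha_*,\iota_*)$
\begin{equation}\label{nondeg}
s_1>s_2,\qquad s_5>s_2,\qquad\chi:=\cos\alpha\,\partial_\iota\theta_1+\partial_\iota\theta_2\ne0.
\end{equation}
At $h=\iota=0$, we have $e^{s_1-s_2}\cos\alpha=e^{s_5-s_2}\sin\alpha=g(0)/|g(\pi)|\ge1$. This gives the two inequalities. At $h=0$ we also have
\[
(g'/g)(\theta_1)=\iota/\cos\alpha,\qquad(g'/g)(\theta_2)=-\iota.
\]
If $m_1\ne m_2$, it follows that $\chi=(1+\iota^2)^{-1}-(1+\iota^2/\cos^2\alpha)^{-1}$, which is positive for $\iota\ne0$. If $m_1=m_2$, then $(g'/g)'(0)=-2$ and $(g'/g)'(\pi)=2$, so $\chi=-1$ at $\iota=0$. This proves the claim. We fix a small $\iota_*>0$ from now on.

\medskip\noindent{\bf Step 3} (Solving the closing conditions).
Write $N:=N_2$. The conditions (\ref{close}) are equivalent to
\begin{equation}\label{lattice}
\Xi(h,\alpha,\iota;1/N)=\Big(\frac{N_1}{2N},\frac{N_5}N,\frac{\pi\nu}N\Big),
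\end{equation}
where $\Xi(h,\alpha,\iota;\tau)$ is the smooth map with components
\begin{gather*}
\Xi_1:=\frac{(1+hs_2)\cos\alpha+\frac32\tau(1+hs_3)}{1+hs_1},\qquad
\Xi_2:=\frac{(1+hs_2)\sin\alpha+2\tau(1+hs_4)}{1+hs_5},\\
\Xi_3:=\Xi_1\theta_1+\theta_2+\tfrac32\tau\theta_3.
\end{gather*}
At $h=\tau=0$ we have $\partial_\iota\Xi=(0,0,\chi)$. Hence
\[
\det\frac{\partial\Xi}{\partial(h,\alpha,\iota)}=-\chi\left((s_1-s_2)\cos^2\alpha+(s_5-s_2)\sin^2\alpha\right),
\]
which is nonzero at $(0,\alpha_*,\iota_*)$ by (\ref{nondeg}).

The inverse function theorem thus applies uniformly for small $\tau$. For large $N$, the image under $\Xi(\cdot\,;1/N)$ of the ball of radius $C/N$ around $(N^{-1/2},\alpha_*,\iota_*)$ contains a ball of radius $10/N$. It therefore contains a point of the form (\ref{lattice}) with $N_1$ odd. We obtain a configuration $\bz^0$ satisfying (i), with
\[
\ell=(1+o(1))\sqrt N,\qquad\alpha\to\alpha_*,\qquad\iota\to\iota_*\qquad(N\to\infty),
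\]
and with $N_1,N_5$ comparable to $N$.

\medskip\noindent{\bf Step 4} (Proof of (ii)).
Unlinked vertices of the same chain are at distance at least $(2-o(1))\ell$. At a junction, the cosines of the angles between two chains belong to $\{\pm\cos\alpha,\pm\frac12\sin\alpha,0,-\frac12\}$, so they are at most $\frac12\sin\alpha$. Hence two vertices other than the junction, one on each chain, are at distance at least $(\sqrt{2-\sin\alpha_*}-o(1))\ell$. Here $\sqrt{2-\sin\alpha_*}>1.016$.

Two chains without a common junction are at distance at least $(\sqrt3-o(1))\ell$, as the following cases show.
\begin{itemize}
\item Different trapezoids are at least $2\ell_4$ apart, and so are non-adjacent sides of a hexagon.
\item Different hexagons are at least $3\ell_3$ apart, and so are opposite sides of a trapezoid.
\item The side from $j$ to $j+1$ of a hexagon is at least $\sqrt3\ell_4$ away from the trapezoids with index other than $j,j+1$. This is seen by projecting to the $(x_2,x_3)$-plane.
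\item That side is at least $3\ell_3$ away from the sides of the trapezoids $j,j+1$ which it does not meet. This is seen by comparing either $x_1$ or the distance to the $x_1$-axis.
\end{itemize}

\medskip\noindent{\bf Step 5} (Proof of (iii)).
Let $\dot\bz\in\mathcal X$ and $\varepsilon:=|\nabla^2\cE(\bz^0)\dot\bz|/G(\ell)$. We call a quantity \emph{negligible} if it is bounded by $\ell^C\varepsilon$. We must show that $\dot\bz$ is negligible.

The matrix $\nabla^2V(y,\theta)$ is the same for all links of a chain. It acts on $y^\perp$ as multiplication by $G'g/|y|$. On the plane of the variables $(|y|,\theta)$, its entries are $O(G)$ and its determinant is $G^2(gg''-g'^2+o(1))$. By (\ref{gprop}), its inverse is $O(\ell/G(\ell))$.

At an interior vertex of a chain, $\nabla^2\cE(\bz^0)\dot\bz$ is this matrix applied to the difference of two consecutive increments of $\dot\bz$. These differences are therefore negligible. Since a chain has $O(\ell^2)$ links, $\dot\bz$ differs negligibly from the linear interpolation of its values at the junctions. So we may assume that $\dot\bz$ is affine along every chain.

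Then $\bz^0+t\dot\bz$ is a straight configuration as in Step 1. Its parameters $\ell_k(t),\theta_k(t),\alpha(t)$ satisfy (\ref{close}) with the same integers. Define $h(t)$ and $\iota(t)$ by $F_2=-G(1/h)$ and $I_2=\iota G(1/h)$, and put $s_k(t):=\ell_k(t)-1/h(t)$. Dots will denote derivatives at $t=0$.

By (\ref{junction}), the equations (\ref{balance}), divided by $G(1/h)$ and differentiated at $t=0$, hold up to negligible errors. Hence $\dot s_k$ and $\dot\theta_k$ differ negligibly from the derivatives of the functions of Step 2 in the direction $(\dot h,\dot\alpha,\dot\iota)$. Differentiating (\ref{close}), we see that the derivative of $\Xi$ in this direction is negligible. By Step 3, $(\dot h,\dot\alpha,\dot\iota)$ is negligible. Thus $\dot\theta_k$ and $\dot\ell_k=\dot s_k-\ell^2\dot h$ are negligible, and so is $\dot\bz$.

\medskip\noindent{\bf Step 6} (Proof of (iv)).
Links of types 4 and 5 have $y_1=0$ and do not contribute. On a link of type $k\le3$, (\ref{gdef}) and (\ref{balance}) give $\mathcal J_0=\iota G(\ell)\lambda_ky_1$, where
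\[
\lambda_k:=-\frac{G'(\ell_k)}{\ell_kG(\ell_k)}\quad\text{if }m_1\ne m_2,\qquad
\lambda_k:=-\frac{\cos\theta_k}{1+2\cos\theta_k}\quad\text{if }m_1=m_2.
\]
The numbers $y_1$ add up to zero around each trapezoid. Therefore
\[
\sum_{\text{links}}\mathcal J_0=6\iota G(\ell)\big\{(\lambda_1-\lambda_2)N_1\ell_1-3(\lambda_3-\lambda_2)\ell_3\big\}.
\]
Recall that $N_1\ell_1$ is comparable to $\ell^3$.

If $m_1\ne m_2$, then (\ref{green}) gives $\lambda_k-\lambda_2=-(s_k-s_2+o(1))\ell^{-2}$. Since $s_1>s_2$, the expression in braces is comparable to $-\ell$. If $m_1=m_2$, then $\lambda_1$ is close to $-1/3$, while $\lambda_2$ and $\lambda_3$ are close to $-1$. The expression in braces is then comparable to $\ell^3$.
\end{proof}

\section{Existence of solitary waves with negative energy}

\subsection{Solutions of the reduced system}

The following elementary lemma is a form of the multiple scattering expansion. We will use it again in Section 5.

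\begin{lemm}\label{glue}
Let $M_1,\dots,M_n$ be bounded operators on a Banach space, and let $S_a$ be a bounded right inverse of $1-M_a$. Assume that $\mathcal R:=\sum_{a\ne b}M_bM_aS_a$ has norm at most $1/2$. Then $(1+\sum_aM_aS_a)(1-\mathcal R)^{-1}$ is a right inverse of $1-\sum_aM_a$.
\end{lemm}

\begin{proof}
Since $(1-M_a)M_aS_a=M_a$, we have $(1-\sum_bM_b)(1+\sum_aM_aS_a)=1-\mathcal R$.
\end{proof}

\begin{prop}\label{redsol}
There is $\beta_0>0$ such that, for $|\beta|\le\beta_0$, the system {\rm(\ref{red})} has a solution $W_\beta\in H^2$ which is even in each of $x_2,x_3,x_4$. The family $W_\beta$ is bounded in $H^2$. Moreover, $J_2(W_\beta)$ has constant sign and is bounded away from zero.
\end{prop}

\begin{proof}
Take a large $\ell$ and $\bz^0$ from Proposition~\ref{net}, and let $|\beta|\le\beta_0:=e^{-2\ell}$. For $\bz\in\mathcal X$ with $|\bz-\bz^0|\le1$ and a function $\Theta$, we write $\Theta_a:=T_{z_a}\Theta$.

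Let $\Theta,\Theta',\Theta''\in\cD(1)$ be fixed, and let $a,b,b'$ be distinct vertices. Then
\begin{equation}\label{overlap}
\|B(\Theta_a,\Theta'_b)\|_{L^2}=O(e^{-0.9\ell}),\qquad\langle B(\Theta_a,\Theta'_b),\Theta''_{b'}\rangle=O(e^{-1.4\ell}).
\end{equation}
The second bound holds because the sum of the distances from any point to $y_a,y_b,y_{b'}$ is at least half the perimeter of their triangle. Sums over vertices only cost powers of $\ell$.

\medskip\noindent{\bf Step 1} (Lyapunov--Schmidt reduction).
Put
\[
W^0:=\sum_a\Psi_a,\qquad\Pi_a:=\sum_{k=1}^5\langle\cdot,Z_a^k\rangle Z_a^k,\qquad\Pi:=\sum_a\Pi_a,\qquad\cL:=A-2B(W^0,\cdot).
\]
Let $M_a:=(2B(\Psi_a,\cdot)-\Pi_a)A^{-1}$, acting on $L^2$. By Lemma~\ref{corr} and the Fredholm alternative, $1-M_a$ is invertible. The norm of the inverse does not depend on $z_a$. The operator $M_a$ maps $L^2$ into $e^{-|x-y_a|/2}L^2$, and $A^{-1}$ is bounded on this space. So $\|M_bM_a\|\le Ce^{-\ell/2}$ for $a\ne b$.

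By Lemma~\ref{glue}, the operator $\cL+\Pi=(1-\sum_aM_a)A:H^2\to L^2$ has a right inverse of norm at most $C\ell^2$. Being symmetric and onto, it is invertible.

The equation $R_\beta(W^0+\eta)+\Pi\eta=0$ can be written as
\[
(\cL+\Pi)\eta=\sum_{a\ne b}B(\Psi_a,\Psi_b)+B(\eta,\eta)-C_\beta(W^0+\eta).
\]
By (\ref{overlap}) and the contraction principle, it has a unique solution with $\|\eta\|_{H^2}\le e^{-0.8\ell}$, and $\eta$ depends continuously on $\bz$. We put
\[
W:=W^0+\eta,\qquad\Lambda_a(\bz):=\big(\langle R_\beta(W),Z_a^k\rangle\big)_{1\le k\le5}\in\R^5.
\]
Since $R_\beta(W)=-\Pi\eta$ lies in the span of the $Z_a^k$, the function $W$ solves (\ref{red}) as soon as $\Lambda(\bz)=0$.

Let $\rho\in\Gamma_0$ act on functions by $W\mapsto W\circ\rho^{-1}$, followed by complex conjugation if $\rho e_1=-e_1$. This action is isometric, commutes with $R_\beta$, and maps $T_z\Psi$ to $T_{\rho z}\Psi$. Since $\bz\in\mathcal X$ and $\rho$ is orthogonal on $\R^5$, it fixes $W^0$ and commutes with $\Pi$. By uniqueness it fixes $\eta$. Hence $W$ is even in $x_2,x_3,x_4$, and $\Lambda(\bz)\in\mathcal X$.

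\medskip\noindent{\bf Step 2} (The finite-dimensional equation).
We have
\[
R_\beta(W)=\cL\eta-\sum_{b\ne b'}B(\Psi_b,\Psi_{b'})-B(\eta,\eta)+C_\beta W.
\]
For a fixed $\Theta\in\cD(1)$, the symmetry of $B$ and (\ref{overlap}) give
\begin{equation}\label{test}
\langle R_\beta(W),\Theta_a\rangle=\langle\eta,(\cL_0\Theta)_a\rangle-\sum_{b\ne a}\langle2B(\Psi,\Theta),T_{z_b-z_a}\Psi\rangle+O(e^{-1.3\ell}).
\end{equation}
Take $\Theta=Z^k$. Then $\cL_0\Theta=0$ and $2B(\Psi,\Theta)=\partial_{z^k}T_zf|_{z=0}$. So the $b$-th term of the sum equals $\partial_{z_a^k}\mathcal V(z_b-z_a)$. By Propositions~\ref{inter} (i) and \ref{net} (ii),
\[
\Lambda(\bz)=-\gamma_1\nabla\cE(\bz)+O(e^{-(1+\delta)\ell}).
\]
We fix this $\delta$ for the rest of the step and consider the continuous map
\[
\bz\mapsto\bz+\big(\gamma_1\nabla^2\cE(\bz^0)\big)^{-1}\Lambda(\bz)
\]
on the ball $\{\bz\in\mathcal X\mid|\bz-\bz^0|\le e^{-\delta\ell/2}\}$. On this ball $|\nabla^3\cE|\le\ell^CG(\ell)$. By Proposition~\ref{net} (i) and (iii), the image lies within $\ell^Ce^{-\delta\ell}$ of $\bz^0$. Brouwer's theorem gives a fixed point, and hence a solution $W_\beta:=W$ of (\ref{red}).

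\medskip\noindent{\bf Step 3} (The momentum).
Now take $\Theta=i\Upsilon$ in (\ref{test}). The left-hand side vanishes and $\cL_0\Theta=D\Psi$. Thus
\[
\langle\eta,D\Psi_a\rangle=\sum_{b\ne a}\langle2B(\Psi,i\Upsilon),T_{z_b-z_a}\Psi\rangle+O(e^{-1.3\ell}).
\]
Since $\langle D\Psi,\Psi\rangle=0$, we obtain
\[
\begin{split}
J_q(W_\beta)&=\sum_{a\ne b}\langle D\Psi_a,\Psi_b\rangle+2\sum_a\langle D\Psi_a,\eta\rangle+\langle D\eta,\eta\rangle\\
&=\sum_{a\ne b}\mathcal J(z_b-z_a)+O(e^{-1.2\ell}).
\end{split}
\]
We apply Propositions~\ref{inter} and \ref{net} (ii), and recall that $\bz-\bz^0$ is exponentially small. This gives
\[
J_q(W_\beta)=2\gamma_2\sum_{\text{links }ab}\mathcal J_0(z_b^0-z_a^0)+
\begin{cases}
O(e^{-(1+\delta)\ell})&\text{if }m_1\ne m_2,\\
O(\ell^2G(\ell))&\text{if }m_1=m_2.
\end{cases}
\]
By Proposition~\ref{net} (iv), the first term dominates, and it does not depend on $\beta$. So $J_q(W_\beta)$ has constant sign and $|J_q(W_\beta)|\ge G(\ell)$.

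Finally, (\ref{red}) shows that the integrable vector field
\[
\im(\overline{w_1}\nabla w_1)+2\im(\overline{w_2}\nabla w_2)-\beta_1|w_2|^2e_1
\]
is divergence free. Its integral therefore vanishes, which gives
\begin{equation}\label{J12}
J_1(W_\beta)+2J_2(W_\beta)=\beta_1\|w_2\|_{L^2}^2.
\end{equation}
The right-hand side is $O(\ell^Ce^{-2\ell})$. Hence the assertion on $J_2$ also holds when $q=1$. We fix one sufficiently large $\ell$, and the proof is complete.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{char}}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $m_1,m_2$ with $\min\{m_1,m_2\}=1$ and $m_2/m_1=\sigma_3/\sigma_1+\sigma_3/\sigma_2$. For small $c\in\R$, put
\[
\omega_j:=\frac{m_1}{\sigma_j}+\frac{\sigma_jc^2}4\quad(j=1,2),\qquad\beta:=\Big(-\mu c,\ \frac{\mu(\sigma_1+\sigma_2)c^2}4\Big).
\]
Let $W_\beta=(w_1,w_2)$ be given by Proposition~\ref{redsol}. We define
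\[
\varphi_j:=\sqrt{\frac{\sigma_j}{2\sigma_1\sigma_2\sigma_3}}\;e^{i\sigma_jcx_1/2}w_1\quad(j=1,2),\qquad
\varphi_3:=\frac{e^{i(\sigma_1+\sigma_2)cx_1/2}}{\sqrt{\sigma_1\sigma_2}}\,w_2.
\]
The identity
\[
\sigma e^{-i\xi x_1}\big(-\sigma^{-1}\Delta+\omega+ic\partial_1\big)e^{i\xi x_1}=-\Delta+i(\sigma c-2\xi)\partial_1+\xi^2-\sigma c\xi+\sigma\omega
\]
shows that $\Phi_c:=(\varphi_1,\varphi_2,\varphi_3)$ solves (\ref{prof}) with $v=ce_1$.

For small $c$ we have $\omega_j>\sigma_jc^2/4$ for $j=1,2,3$. Under this condition, every $\cH^1$ solution of (\ref{prof}) belongs to all $\cH^s$ and to an exponentially weighted $L^2$ space (\cite[Proposition 2.1 and Corollary 2.3]{HI26}). By interpolation, $\Phi_c$ decays exponentially with all its derivatives.

Since $\Phi_c$ is even in $x_2,x_3,x_4$, its momentum is parallel to $e_1$. By (\ref{J12}),
\[
P(\Phi_c)\cdot e_1=\frac{\frac12(\sigma_1+\sigma_2)J_1(W_\beta)+\sigma_3J_2(W_\beta)}{2\sigma_1\sigma_2\sigma_3}+O(c)=-\frac{\mu J_2(W_\beta)}{2\sigma_1\sigma_2\sigma_3}+O(c).
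\]
Because $\mu\ne0$, this has constant sign and is bounded away from zero for $|c|\le c_0$, if $c_0$ is small. Replacing $\Phi_c(x)$ by $\Phi_{-c}(-x)$ if necessary, we may assume that the sign is negative. The formula for the energy is (\ref{poho}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Theorem~\ref{known} (i) gives (a) $\Rightarrow$ (b). Solitary waves are global solutions in $\Sigma$, so (b) $\Rightarrow$ (c). If $\mu=0$, then $\frac d{dt}\sum_j\sigma_j\int x|u_j|^2dx=4P(U)$, which gives (a) $\Rightarrow$ (d). If (a) fails, then (c) and (d) fail by Theorem~\ref{main}.
\end{proof}

\section{Global solutions with negative energy}

We prove Theorem~\ref{global} by superposing the waves of Theorem~\ref{main}. These are excited states whose linearized flow we do not control, and their speeds are small. The construction of C\^ote and Le Coz \cite{CL11} for excited states needs large relative speeds, so we give an argument without this restriction. As in the theory of charge transfer models (\cite{Y80}), we invert the linearized equation near each wave and then combine the inverses.

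\begin{prop}\label{multi}
Let $U_1,\dots,U_n$ be solitary waves with distinct velocities $v_1,\dots,v_n$. There are $\gamma,T>0$ and a solution $U\in C([T,\infty);\cH^3)$ of {\rm(\ref{nls})} with $U(T)\in\Sigma$ and
\[
\Big\|U(t)-\sum_{k=1}^nU_k(t)\Big\|_{\cH^3}\le Ce^{-\gamma t}.
\]
If a subgroup of $O(4)$ permutes the $U_k$, then it fixes $U$.
\end{prop}

\begin{proof}
In this proof, constants may depend on the $U_k$ and on $\gamma$. We write (\ref{nls}) as $\partial_tU=\mathcal AU+\mathcal B(U,U)$, where $\mathcal A=\operatorname{diag}(i\sigma_j^{-1}\Delta)$ and $\mathcal B$ is symmetric and real-bilinear. Then $\eta:=U-\sum_kU_k$ has to solve
\[
(\partial_t-\mathcal A)\eta=\sum_kV_k\eta+\mathcal B(\eta,\eta)+r,\qquad V_k(t):=2\mathcal B(U_k(t),\cdot),\quad r:=\sum_{k\ne l}\mathcal B(U_k,U_l).
\]
There is $\gamma_0>0$ such that $\|r(t)\|_{\cH^3}+\||x|r(t)\|_{L^2}\le Ce^{-\gamma_0t}$ for $t\ge0$.

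For $0<\gamma<\gamma_0$ and $-\infty\le T<\infty$, let $X_T$ be the space with norm $\|e^{\gamma t}u\|_{L^2((T,\infty);\cH^3)}$. Put
\[
\mathcal Gu(t):=-\int_t^\infty e^{(t-s)\mathcal A}u(s)\,ds,\qquad M_k:=V_k\mathcal G.
\]
The operator $\mathcal G$ is bounded on $X_T$, and $\|\mathcal Gu(t)\|_{\cH^3}\le Ce^{-\gamma t}\|u\|_{X_T}$, uniformly in $T$. With $\eta=\mathcal Gu$, the equation becomes
\begin{equation}\label{fix}
\Big(1-\sum_kM_k\Big)u=\mathcal B(\mathcal Gu,\mathcal Gu)+r.
\end{equation}

\medskip\noindent{\bf Step 1} (High frequencies).
We use the local smoothing estimate (\cite{CS88,KPV93})
\[
\sup_{x_0}\int_\R\int_{|x-x_0|<1}\big||\nabla|^{1/2}e^{it\Delta}\phi\big|^2dx\,dt\le C\|\phi\|_{L^2}^2.
\]
Let $\chi_K$ be a smooth Fourier cutoff which equals $1$ for $|\xi|\le K$ and $0$ for $|\xi|\ge2K$. The coefficients of $V_k(t)$ decay exponentially in $|x-v_kt|$. Applying a Galilean transformation to each component of the free flow, we get, for large $K$ and all $s$,
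\[
\int_\R\|V_k(t)e^{(t-s)\mathcal A}(1-\chi_K)\phi\|_{\cH^3}^2dt\le CK^{-1}\|\phi\|_{\cH^3}^2.
\]
The Cauchy--Schwarz inequality in $s$ and Fubini's theorem then give, for every $T$,
\begin{equation}\label{high}
\|M_k(1-\chi_K)\|_{X_T\to X_T}\le CK^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 2} (One wave).
We claim that $1-M_k$ is invertible on $X_{-\infty}$ for all but countably many $\gamma$. We pass to the frame that translates and rotates its phases with $U_k$. Then $V_k(t)$ becomes $V_k(0)$, and $\mathcal A$ becomes a skew-adjoint operator $\mathcal A_k$ with constant coefficients.

We regard $\cH^3$ as a real Hilbert space, complexify it, and take the Fourier transform in $t$. Then $M_k$ becomes multiplication by
\[
m(\lambda):=V_k(0)(\lambda-\mathcal A_k)^{-1}
\]
on the line $\re\lambda=-\gamma$. In the half-plane $\re\lambda<0$, this function is analytic, takes compact values, and tends to zero as $\re\lambda\to-\infty$. By the analytic Fredholm theorem, $1-m(\lambda)$ is invertible outside a discrete set.

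On the line, (\ref{high}) gives $\|m(\lambda)(1-\chi_K)\|\le CK^{-1/2}$. For fixed $K$, we also have $\|m(\lambda)\chi_K\|\to0$ as $|\im\lambda|\to\infty$. Hence $\|m(\lambda)\|\to0$ along the line. So $(1-m(\lambda))^{-1}$ is bounded on every line that avoids the discrete set, which proves the claim.

We fix $\gamma$ such that the claim holds for all $k$. Extension by zero, inversion on $X_{-\infty}$, and restriction give a right inverse $S_k$ of $1-M_k$ on $X_T$, because $\mathcal Gu(t)$ only depends on $u(s)$ for $s\ge t$. Its norm is bounded uniformly in $T$.

\medskip\noindent{\bf Step 3} (Two different waves).
Let $k\ne l$. The norm of $V_l\mathcal G\chi_KV_k$ on $X_T$ is at most
\[
\int_0^\infty e^{-\gamma s}\sup_{t\ge T}\big\|V_l(t)e^{-s\mathcal A}\chi_KV_k(t+s)\big\|_{\cH^3\to\cH^3}\,ds.
\]
For fixed $s$ and $K$, the operator $e^{-s\mathcal A}\chi_K$ is a convolution with a Schwartz function, and $|v_lt-v_k(t+s)|\to\infty$ as $t\to\infty$. So the integral tends to zero as $T\to\infty$, by dominated convergence. Together with (\ref{high}), this shows that $\|M_lM_k\|_{X_T\to X_T}\to0$.

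\medskip\noindent{\bf Step 4} (Conclusion).
By Lemma~\ref{glue}, $1-\sum_kM_k$ has a right inverse $S$ on $X_T$ which is bounded uniformly for large $T$. Since $H^3(\R^4)$ is an algebra,
\[
\|\mathcal B(\mathcal Gu,\mathcal Gu')\|_{X_T}\le Ce^{-\gamma T}\|u\|_{X_T}\|u'\|_{X_T}.
\]
Moreover, $\|r\|_{X_T}\to0$. Hence $u\mapsto S(\mathcal B(\mathcal Gu,\mathcal Gu)+r)$ is a contraction of the unit ball for large $T$, and its fixed point solves (\ref{fix}).

By the formula in Lemma~\ref{glue}, this map commutes with every element of $O(4)$ that permutes the $U_k$. Therefore $U$ is invariant. The same reasoning applies to the exchange of the first two components, when it is a symmetry of (\ref{nls}) and of the $U_k$.

It remains to check that $U(T)\in\Sigma$. Put $\theta_L(t):=\|\min\{|x|,L\}\eta(t)\|_{L^2}$. The equation for $\eta$ gives
\[
|\theta_L'(t)|\le Ce^{-\gamma t}\big(1+t+\theta_L(t)\big),
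\]
with $C$ independent of $L$. Since $\theta_L(t)\to0$ as $t\to\infty$, Gronwall's inequality bounds $\theta_L(T)$ uniformly in $L$. Thus $|x|\eta(T)\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The solution in Proposition~\ref{multi} is bounded in $\cH^1$. Letting $t\to\infty$ in the conservation laws, we see that its charges, energy, and momentum are the sums of those of the $U_k$. After a translation in time, it is defined on $[0,\infty)$. So we only have to choose the $U_k$.

(i) Rotate a solitary wave with negative energy so that no element of $\Gamma\setminus\{\mathrm{id}\}$ fixes its velocity. Its images under $\Gamma$ have distinct velocities, and we take them as the $U_k$.

(ii) For $0<c\le c_0$, put $\varepsilon:=c/(2p_c)$. The wave $\Phi_c$ satisfies
\[
E=-\varepsilon|P|^2,\qquad v=-2\varepsilon P.
\]
Scaling and rotation preserve these two relations and the charges, and they can give $P$ any nonzero value. Since $p_c\ge p_0$, we can choose $c$ so small that $\varepsilon|P_0|^2<2|E_0|$. Then there is $\xi\in\R^4\setminus\{0\}$ with $\varepsilon(\frac12|P_0|^2+2|\xi|^2)=|E_0|$.

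We take the two waves with momenta $\frac12P_0\pm\xi$. Their velocities are distinct, their momenta add up to $P_0$, and their energies add up to $E_0$. Their charges are bounded by Theorem~\ref{main}.
\end{proof}

\end{document}
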